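\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\UU}{\mathbb U}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Gr}{Gr}

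\title{On the Iitaka Conjecture $C_{n,m}$ for Pluriclosed Fibre Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Iitaka conjecture has recently been proved in Fujiki's class $\cC$, and it is false for general compact complex threefolds. We extend it to non-K\"ahler total spaces with a pluriclosed metric. Over a base in class $\cC$, we prove its klt version when the fibre $F$ has log Kodaira dimension at least $\dim F-3$, when $F$ is K\"ahler, and for arbitrary fibres when the metric has rational torsion and pluriclosed square. We also obtain a canonical bundle formula and the finite generation of canonical rings in the corresponding cases. The main tool holds for all pluriclosed families: the cohomology of the fibres, twisted by the torsion form, is a polarized variation of Hodge structure.
\end{abstract}

\tableofcontents

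\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $f:X\to Y$ be a \emph{fibre space}, that is, a surjective holomorphic map with connected fibres between compact connected complex manifolds, and let $F$ be a very general fibre. The Iitaka conjecture $C_{n,m}$ \cite{Uen75} is the inequality
\[
\kappa(X)\geqslant\kappa(F)+\kappa(Y).
\]
For projective $X$ it was proved over bases of general type in \cite{Kaw81,Vie83}, for fibres with a good minimal model in \cite{Kaw85}, and over abelian varieties in \cite{CP17}. Wang \cite{Wan21} treated klt K\"ahler pairs over complex tori. A recent preprint of OpenAI \cite{OAI26} proves the conjecture, in its orbifold form, for every $X$ in Fujiki's class $\cC$. Fu and Xiao \cite{FX26} give another proof in the projective case.

Outside class $\cC$ the conjecture fails, even if the base and all the fibres are K\"ahler (see \cite[Remark 15.3]{Uen75} and the introduction of \cite{Wan21}). For instance, the relative canonical bundle of the twistor family of a K3 surface is the pull-back of $\cO_{\PP^1}(-2)$, so its base change to a curve of genus two is a threefold with $\kappa=-\infty$. On the other hand, the conjecture holds for all compact complex surfaces, K\"ahler or not. One would like a hypothesis on $X$ that covers both surfaces and K\"ahler manifolds.

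A Hermitian metric $\omega$ is \emph{pluriclosed} (or SKT) if $\partial\db\omega=0$. Every compact surface has such a metric \cite{Gau77}, and so do many torus bundles over K\"ahler manifolds \cite{GGP08}. The twistor space above has none \cite{Ver14}. The \emph{torsion form}
\[
H:=i(\partial\omega-\db\omega)
\]
of a pluriclosed metric is a closed real $3$-form. We say that $\omega$ has \emph{rational torsion} if $[H]\in H^3(X,\RR)$ is a real multiple of a rational class.

\begin{mainthm}[Main Theorem]\label{thmA}
Let $f:X\to Y$ be a fibre space, where $X$ carries a pluriclosed metric $\omega$ and $Y$ is in class $\cC$. Let $\Delta$ be an effective $\QQ$-divisor such that $(X,\Delta)$ is klt and $\kappa(F,K_F+\Delta_F)\geqslant0$. Let $G$ be a very general fibre of the Iitaka fibration of $K_F+\Delta_F$. Assume one of the following:
\begin{itemize}
\item[\rm(I)] $\dim G\leqslant3$, that is, $\kappa(F,K_F+\Delta_F)\geqslant\dim F-3$;
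\item[\rm(II)] $G$ is in class $\cC$ (for instance, $F$ is K\"ahler);
\item[\rm(III)] $\partial\db\omega^2=0$, and either $\omega$ has rational torsion or $Y$ is of general type.
\end{itemize}
Then
\[
\kappa(X,K_X+\Delta)\geqslant\kappa(F,K_F+\Delta_F)+\kappa(Y).
\]
\end{mainthm}

Part (I) covers all fibres of dimension at most three. In Parts (I) and (III) the fibres need not satisfy the $\partial\db$-lemma. In Part (II) no polarization of the fibres is assumed. The condition $\partial\db\omega=\partial\db\omega^2=0$ in Part (III) is the one introduced by Guan and Li \cite{GL10}. We do not prove the conjecture for all pluriclosed $X$; Remark \ref{rmk:limit} describes the two obstacles that remain.

The same method applies to canonical rings. These are finitely generated in class $\cC$ \cite{BCHM10,Fuj15}, but not for all compact complex manifolds \cite{Wil81}.

\begin{mainthm}\label{thmB}
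Let $(X,\omega)$ be a compact pluriclosed manifold and $(X,\Delta)$ a klt pair with $\kappa(X,K_X+\Delta)\geqslant0$. Let $G$ be a very general fibre of the Iitaka fibration of $K_X+\Delta$. If $\dim G\leqslant3$, or $G$ is in class $\cC$, or $\partial\db\omega^2=0$, then $\bigoplus_{k\geqslant0}H^0(X,kK_X+\lfloor k\Delta\rfloor)$ is finitely generated. The same conclusion holds whenever $\dim X\leqslant5$.
\end{mainthm}

We now describe the proof. In the K\"ahler case, the positivity of $K_{X/Y}$ is local over $Y$ and follows from the Ohsawa--Takegoshi theorem \cite[\S2]{Wan21}. No local statement of this kind holds here. Indeed, in any smooth family a K\"ahler form on one fibre extends to a closed real $2$-form near that fibre. The $(1,1)$-part of this form, plus a large form from the base, is a pluriclosed metric. So the twistor family is pluriclosed locally over $\PP^1$, although its Hodge line is negative. What does hold locally is the following.

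\begin{mainthm}\label{thmC}
Let $g:\cX\to S$ be a proper holomorphic submersion of relative dimension $n$, and let $\omega$ be a pluriclosed metric on $\cX$ with torsion form $H$. The cohomology groups of the fibres for the differential $d+H\wedge$ form a polarized complex variation of Hodge structure $\VV$ on $S$. It satisfies $\cF^{n+1}\VV=0$, and the holomorphic $n$-forms on the fibres, with their $L^2$ norm, embed isometrically in $\cF^n\VV$.
\end{mainthm}

The Hodge decomposition on a single fibre is due to Cavalcanti \cite{Cav20}, and Baraglia \cite{Bar14} studied related variations for generalized complex manifolds satisfying a $\partial\db$-lemma.

The bundle $\cF^n\VV$ is semipositive. However, the holomorphic $n$-forms only give a subsheaf of it, and subsheaves do not inherit positivity. To split them off we use the filtration of $\VV$ by the degree of forms. It is flat, though it is not a filtration by sub-variations. If $S$ has a K\"ahler compactification, then $\VV$ is semisimple, and this forces the intersection of $\cF^n\VV$ with any flat subbundle to be the top Hodge bundle of a sub-variation. Under our hypotheses one such intersection consists exactly of the holomorphic $n$-forms. This gives an analogue of the formula of Fujino and Mori \cite{FM00}. The terms used in its statement are explained in \S\ref{ss:vhs}.

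\begin{mainthm}\label{thmD}
Let $g:X\to W$ be a fibre space, where $X$ carries a pluriclosed metric $\omega$ and $W$ is in class $\cC$. Let $(X,\Delta)$ be klt, with $\kappa(G,K_G+\Delta_G)=0$ on a very general fibre $G$. Assume that $\dim G\leqslant3$, or $G$ is in class $\cC$, or $\partial\db\omega^2=0$. Then there are a modification $\mu:W'\to W$ with $W'$ K\"ahler, a klt pair $(W',B)$ with $B$ of SNC support, and a $\QQ$-line bundle $M$ on $W'$ with the following properties.
\begin{itemize}
\item[\rm(a)] For all sufficiently divisible $k$, and compatibly with products,
\[
g_*\cO_X\bigl(k(K_X+\Delta)\bigr)\simeq\mu_*\cO_{W'}\bigl(k(K_{W'}+B+M)\bigr).
\]
\item[\rm(b)] A positive multiple of $M$ is the Hodge line of a variation on a dense Zariski open subset of $W$. This variation is integral in the first two cases, and in the third if $\omega$ has rational torsion.
\end{itemize}
Keeping the same variation, one can choose $W'$ to dominate any given modification of $W$.
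\end{mainthm}

Theorem \ref{thmD} moves the problem to a K\"ahler manifold. Theorem \ref{thmB}, and the Main Theorem for $Y$ of general type, then follow from established results. For the other bases we use two theorems of \cite{OAI26}, stated in \S\ref{ss:add}; they enter only in \S\ref{ss:end}.

Section \ref{s:prelim} collects the results that we quote. Theorem \ref{thmC} is proved in \S\ref{s:twisted}, the splitting in \S\ref{s:line} and Theorem \ref{thmD} in \S\ref{s:cbf}. Theorems \ref{thmA} and \ref{thmB} are deduced in \S\ref{s:main}.

\section{Preliminary Results}\label{s:prelim}

\subsection{Pluriclosed Metrics and Bimeromorphic Models}\label{ss:models}

For blow-ups the next lemma is in \cite{FT09}.

\begin{lemma}\label{lem:proj}
Let $\pi:X'\to X$ be a projective morphism of compact complex manifolds, and $\omega$ a pluriclosed metric on $X$. Then $X'$ has a pluriclosed metric $\omega'$ with $\partial\omega'=\pi^*\partial\omega$. It can be chosen invariant under a given finite group of automorphisms of $X'$ over $X$.
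\end{lemma}

\begin{proof}
A $\pi$-ample line bundle has a curvature form $\alpha$ that is positive on $\ker d\pi$. Average $\alpha$ over the group, and put $\omega'=\pi^*\omega+\varepsilon\alpha$ with $\varepsilon>0$ small.
\end{proof}

For a pluriclosed metric we have $\partial\db\omega^2=2\,\partial\omega\wedge\db\omega$. Hence the condition $\partial\db\omega^2=0$ passes to $\omega'$ and to its restrictions to submanifolds. So does the rationality of the torsion.

Whenever we pass to a log resolution $\pi:X'\to X$ of a klt pair $(X,\Delta)$, we define $\Delta'$ by
\[
K_{X'}+\Delta'=\pi^*(K_X+\Delta)+E,
\]
where $\Delta'$ and $E$ are effective without common components and $E$ is exceptional. Then $(X',\Delta')$ is klt. In divisible degrees it has the same log pluricanonical sections as $(X,\Delta)$, locally over $X$ and on general fibres of any fibre space; see \cite[\S1.1]{Wan21}. Any modification of $X$ is dominated by a sequence of blow-ups \cite{Hir75}, to which Lemma \ref{lem:proj} applies.

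\subsection{Complex Variations of Hodge Structure}\label{ss:vhs}

By a \emph{variation} we mean a polarized complex variation of Hodge structure. This is a flat bundle $(\VV,\nabla)$ with a flat Hermitian form $Q$ and a smooth $Q$-orthogonal decomposition $\VV=\bigoplus\VV^p$. The form $Q$ is required to be definite on the $\VV^p$ with alternating signs, and the subbundles $\cF^p=\bigoplus_{j\geqslant p}\VV^j$ must satisfy $\nabla^{0,1}\cF^p\subset\cF^p$ and $\nabla^{1,0}\cF^p\subset\cF^{p-1}$. Let $C$ act on each $\VV^p$ by the sign of $Q$. The Hodge metric is $Q(\cdot,C\,\cdot)$.

We call a variation \emph{integral} if it is a direct summand of the complexification of a polarized real variation of Hodge structure whose local system contains a lattice. If $\UU$ is a local system of lattices, then any variation on $\UU\otimes\CC$ is integral. Indeed, its sum with its conjugate is the complexification of a real variation with lattice $\UU\otimes\ZZ[i]$.

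\begin{prop}[{\cite[1.11--1.13]{Del87}}]\label{prop:ss}
Let $\VV$ be a variation on a connected Zariski open subset $S$ of a compact K\"ahler manifold $\bar S$.
\begin{itemize}
\item[\rm(1)] The Hodge components of a global flat section are flat.
\item[\rm(2)] As a variation, $\VV=\bigoplus_a\LL_a\otimes V_a$. Here the $\LL_a$ are variations on pairwise non-isomorphic irreducible local systems, and the $V_a$ are constant graded vector spaces.
\end{itemize}
\end{prop}

\begin{proof}
Part (1) is the theorem of the fixed part \cite[\S7]{Sch73}. Deligne deduces (2) from (1) once the local system is known to be semisimple. We recall the proof of semisimplicity, which he attributes to Nori, because we have no lattice at our disposal.

We may assume that $\bar S\setminus S$ is SNC. Let $\EE\subset\VV$ be a flat subbundle and $w$ a multivalued flat generator of $\det\EE$, with character $\rho$. Let $A$ be the Higgs field evaluated on $\partial/\partial t$, where $t$ is a local coordinate. The function $\phi=\|w\|^2$ satisfies
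\[
\phi_t=-2\langle Aw,w\rangle,\qquad \phi_{t\bar t}=2\|Aw\|^2+2\|A^*w\|^2,
\]
so $\log\phi$ is plurisubharmonic (see e.g.\ the proof of \cite[Lemma 2.3]{FX26}). The Higgs field is bounded for the Poincar\'e metric near the boundary. Hence $|\rho|$ is trivial on meridians, and $\log\phi=O(\sum\log|\log|t_j||)$ on sectors.

Since $\bar S$ is K\"ahler, $\log|\rho|^2$ is the period map of a multivalued pluriharmonic function $\psi$ on $\bar S$. Then $\log\phi-\psi$ extends to a plurisubharmonic function on $\bar S$, so it is constant. Equality in the Cauchy--Schwarz inequality now shows that $Aw$ is proportional to $w$. As $A$ is nilpotent, $Aw=0$. Thus $\phi$ is constant and $\rho$ is unitary.

Consequently $w$ is a flat section of the variation $\bigwedge^{\operatorname{rk}\EE}\VV\otimes\rho^{-1}$. By (1), $Cw$ is flat, hence so is $C\EE$. Its $Q$-orthogonal is a flat complement of $\EE$.
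\end{proof}

Let $\Sigma$ be an SNC divisor on a compact K\"ahler manifold $W$. Consider a variation on $W\setminus\Sigma$ with quasi-unipotent local monodromy, whose highest non-zero Hodge bundle has rank one. This line bundle has a parabolic extension $M$, a $\QQ$-line bundle on $W$, which we call the \emph{Hodge line}. It is characterized by the estimate
\begin{equation}\label{eq:log}
c^{-1}\leqslant\|e\|\leqslant c\prod_j\bigl|\log|t_j|\bigr|^{c}
\end{equation}
for a local frame $e$ of a divisible multiple of $M$, where $\Sigma=\{\prod t_j=0\}$ and $c>0$. It commutes with pull-back by modifications, and it is nef if $W$ is projective. See \cite{Sch73,CKS86,FF19}, applied to the sum of the variation and its conjugate, and compare \cite[Proposition 2.4]{FX26}.

\subsection{Addition Theorems for K\"ahler Manifolds}\label{ss:add}

In this subsection $W$ is a compact K\"ahler manifold and $(W,B)$ is a klt pair with $B$ of SNC support.

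\begin{lemma}[{\cite[\S3.1]{Wan21}}]\label{lem:wang}
Let $p:W\to S$ be a fibre space with $S$ projective, and $A$ an ample $\QQ$-line bundle on $S$. If $K_W+B$ has non-negative Iitaka dimension on a very general fibre, then $\kappa(W,K_{W/S}+B+p^*A)\geqslant0$.
\end{lemma}

\begin{thm}[a case of {\cite[Theorem 1.1]{OAI26}}]\label{thm:big}
Let $h:W\to Y$ be a fibre space of relative dimension $r$. If $K_W+B$ is big on a very general fibre, then $\kappa(W,K_W+B)\geqslant r+\kappa(Y)$.
\end{thm}

\begin{thm}[adjoint positivity theorem of \cite{OAI26}, cf.\ \S1.2 there]\label{thm:adj}
Let $M$ be the Hodge line on $W$ of an integral variation. After a modification of $W$, there are a fibre space $p:W\to S$ with $S$ projective (possibly a point) and a nef $\QQ$-line bundle $P$ on $S$ such that $M\sim_\QQ p^*P$ and $K_S+aP$ is big for some rational $a>0$.
\end{thm}

For projective $W$, Theorem \ref{thm:big} is due to Kov\'acs and Patakfalvi \cite{KP17}. A projective version of Theorem \ref{thm:adj} is also proved in \cite[Theorem 1.2]{FX26}.

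\section{Twisted Cohomology of Pluriclosed Families}\label{s:twisted}

On any pluriclosed manifold put $d_H:=d+H\wedge$, acting on complex forms of all degrees. This operator is real and odd, and $d_H^2=0$. Since $i\,d\omega+H=2i\,\partial\omega$, we have
\begin{equation}\label{eq:conj}
d_H(e^{i\omega}\wedge\alpha)=e^{i\omega}\wedge(d\alpha+2i\,\partial\omega\wedge\alpha).
\end{equation}

\subsection{The Hodge Decomposition on a Fibre}

Let $(G,\omega)$ be a compact pluriclosed manifold of pure dimension $n$, possibly disconnected. We give a short proof of Cavalcanti's decomposition \cite{Cav20} that also produces the polarization.

Let $\Lambda^{\bullet,\leqslant q}$ be the bundle of forms of antiholomorphic degree at most $q$, and put
\[
\Lambda_q:=e^{i\omega}\wedge\Lambda^{\bullet,\leqslant q},\qquad U^q:=\Lambda_q\cap\overline{\Lambda_{n-q}}.
\]
For a form $a$ of degree $k$ set $a^t=(-1)^{k(k-1)/2}a$, so that $(a\wedge b)^t=b^t\wedge a^t$. Define
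\[
Q(a,b):=i^n\int_G a^t\wedge\bar b .
\]

\begin{lemma}\label{lem:lin}
We have $\Lambda_q=\bigoplus_{j\leqslant q}U^j$ and $\overline{U^q}=U^{n-q}$. The $U^q$ are mutually orthogonal for the integrand of $Q$, and this integrand is definite of sign $(-1)^q$ on $U^q$.
\end{lemma}

\begin{proof}
At a given point write $\omega=\sum\omega_j$ with $\omega_j=\frac i2dz_j\wedge d\bar z_j$. The exterior algebra on $dz_j,d\bar z_j$ has the basis
\[
e^{i\omega_j},\ dz_j\quad(\text{weight }0),\qquad e^{-i\omega_j},\ d\bar z_j\quad(\text{weight }1).
\]
This basis is orthogonal for the degree two part of $i\,a^t\wedge\bar b$. The square of a basis element is $2\omega_j$ in weight $0$ and $-2\omega_j$ in weight $1$.

Consider the products $a=a_1\wedge\dots\wedge a_n$ of basis elements. Since $e^{i\omega}=\prod e^{i\omega_j}$, those of total weight at most $q$ span $\Lambda_q$. Conjugation changes the weight $q$ into $n-q$, so those of weight $q$ span $U^q$. Finally, the top degree part of $a^t\wedge\bar b=a_n^t\wedge\dots\wedge a_1^t\wedge\bar b_1\wedge\dots\wedge\bar b_n$ is the product of the degree two parts of the forms $a_j^t\wedge\bar b_j$.
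\end{proof}

Let $C$ act on $U^q$ by $(-1)^q$. By the lemma, $Q(a,Cb)$ is an $L^2$ scalar product. Let $d_H^*$ be the adjoint of $d_H$ for this product, and put $\square=d_Hd_H^*+d_H^*d_H$. This operator is elliptic, because $d_H$ has the symbol of $d$. Let $\cH^q$ be the space of sections of $U^q$ in $\ker\square$.

\begin{prop}\label{prop:hodge}
We have $H(G,d_H)=\bigoplus_{q=0}^n\cH^q$. A class has a $d_H$-closed representative in $\Lambda_q$ if and only if it lies in $\bigoplus_{j\leqslant q}\cH^j$. Every $d_H$-closed section of $U^0$ belongs to $\cH^0$.
\end{prop}

\begin{proof}
By \eqref{eq:conj}, $d_H$ sends sections of $\Lambda_q$ to sections of $\Lambda_{q+1}$. As $d_H$ is real, it follows that $d_H=\delta_{-1}+\delta_0+\delta_1$, where $\delta_j$ sends $U^q$ to $U^{q+j}$.

Using $H^t=-H$, one checks that for $a$ of degree $k$
\begin{equation}\label{eq:leib}
(d_Ha)^t\wedge b+a^t\wedge d_Hb=(-1)^kd(a^t\wedge b).
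\end{equation}
So $d_H$ is skew for $Q$, and $d_H^*=-Cd_HC=\delta_{-1}-\delta_0+\delta_1$. Therefore
\[
\square=-(d_H-d_H^*)^2=-4\delta_0^2 .
\]
Thus $\square$ preserves each $U^q$, and so does the orthogonal projection onto $\ker\square\simeq H(G,d_H)$. This gives the first two assertions. A closed section of $U^0$ is killed by $\delta_0$, hence by $\square$.
\end{proof}

We put $\cF^p:=\bigoplus_{q\leqslant n-p}\cH^q$. Let $u$ be a holomorphic $n$-form on $G$. For reasons of type, $d_Hu=0$ and $u=e^{i\omega}\wedge u$. Hence
\begin{equation}\label{eq:top}
H^0(G,K_G)\subset\cH^0=\cF^n,\qquad Q(u,u)=i^{n^2}\int_Gu\wedge\bar u .
\end{equation}

\subsection{The Variation of Hodge Structure}\label{ss:var}

The forms of degree at least $k$ are preserved by $d_H$. Let $N^k$ be the induced filtration on twisted cohomology. The corresponding spectral sequence has de Rham cohomology as its $E_2$ term. Its further non-zero differentials raise the degree by an odd number, which is at least $3$.

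\begin{proof}[Proof of Theorem \ref{thmC}]
Let $T\subset S$ be a small ball. The restriction from $g^{-1}(T)$ to a fibre $G_s$ is an isomorphism on $E_2$, hence a filtered isomorphism on twisted cohomology. So the spaces $H(G_s,d_H)$ form a local system $\VV$, and
\begin{equation}\label{eq:N}
N^k\VV\text{ is flat, and }\Gr^k_N\VV\text{ is a subquotient of }R^kg_*\CC .
\end{equation}
The form $Q$ is flat by \eqref{eq:leib}. The dimensions of the $\cH^q$ are upper semicontinuous in $s$ and have constant sum, so the $\cH^q$ are smooth subbundles of $\VV$. In view of Lemma \ref{lem:lin} and \eqref{eq:top}, it remains to see how $\nabla$ acts on the $\cF^p$.

Let $a$ be a form on $g^{-1}(T)$ whose restrictions $a_s$ to the fibres are $d_H$-closed. Let $v$ be a vector field on $T$ with a smooth lift $\tilde v$. We claim that
\begin{equation}\label{eq:GM}
\nabla_v[a_s]=\bigl[(\iota_{\tilde v}\,d_Ha)|_{G_s}\bigr].
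\end{equation}
Using the Green operators of the fibres, write
\[
a=\sum_j\phi_jc_j+d_Hb+\sum_l dx_l\wedge e_l,
\]
where the $c_j$ are $d_H$-closed on $g^{-1}(T)$, the $\phi_j$ are functions on $T$ and the $x_l$ are real coordinates on $T$. Then $(\iota_{\tilde v}d_Ha)|_{G_s}=\sum v(\phi_j)c_j-\sum v(x_l)\,d_He_l$ on $G_s$, which proves \eqref{eq:GM}.

Now let $a_s=e^{i\omega}\wedge\alpha_s$ be a smooth family of closed sections of $\Lambda_q$. Extend the $\alpha_s$ to a form $\alpha$ on $g^{-1}(T)$ of antiholomorphic degree at most $q$, and put $a=e^{i\omega}\wedge\alpha$. By \eqref{eq:conj} on $\cX$, we have $d_Ha=e^{i\omega}\wedge\beta$, where $\beta$ has antiholomorphic degree at most $q+1$. As $\beta$ restricts to zero on the fibres,
\[
(\iota_{\tilde v}\,d_Ha)|_{G_s}=e^{i\omega}\wedge(\iota_{\tilde v}\beta)|_{G_s}.
\]
This lies in $\Lambda_{q+1}$ if $\tilde v$ has type $(1,0)$, and in $\Lambda_q$ if $\tilde v$ has type $(0,1)$. By Proposition \ref{prop:hodge}, $\nabla^{1,0}\cF^p\subset\cF^{p-1}$ and $\nabla^{0,1}\cF^p\subset\cF^p$.
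\end{proof}

If $u$ is a holomorphic section of $K_{\cX/S}$, then \eqref{eq:GM}, applied to a lift of $u$ of type $(n,0)$, gives $\nabla^{0,1}[u]=0$. So $[u]$ is a holomorphic section of $\cF^n\VV$.

\section{The Line of Holomorphic Top Forms}\label{s:line}

\subsection{Strict Manifolds}

By \eqref{eq:top}, $H^0(G,K_G)$ is contained in $\cF^n\cap N^n$.

\begin{defn}
A compact pluriclosed manifold $(G,\omega)$ of dimension $n$ is \emph{strict} if $H^0(G,K_G)=\cF^n\cap N^n$.
\end{defn}

\begin{prop}\label{prop:strict}
If $n\leqslant3$, or $G$ is in class $\cC$, or $\partial\omega\wedge\db\omega=0$, then $(G,\omega)$ is strict.
\end{prop}

\begin{proof}
Suppose not. Then there is a $d_H$-closed form $e^{i\omega}\wedge\sum_j\sigma_j$, with $\sigma_j$ of type $(j,0)$, whose class lies in $N^n$ and whose first non-zero term $\sigma=\sigma_p$ has degree $p<n$. By \eqref{eq:conj}, $d\sigma=0$. Moreover $\sum\sigma_j$ agrees in degrees less than $n$ with a form $db+2i\,\partial\omega\wedge b$. In degree $p$ this reads
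\begin{equation}\label{eq:sigma}
\sigma=d\beta+\partial\omega\wedge\gamma,\qquad\deg\beta=p-1,\quad\deg\gamma=p-3.
\end{equation}
Taking parts of type $(p,0)$ gives $\sigma=\partial\beta^{p-1,0}$.

If $G$ is in class $\cC$, the $\partial\db$-lemma shows that $\sigma$ is $\partial\db$-exact, so $\sigma=0$ for reasons of type. If $p=0$, then \eqref{eq:sigma} gives $\sigma=0$. If $p=1$, then $\sigma=d\beta$ for a holomorphic function $\beta$, and again $\sigma=0$.

Two cases remain: either $\partial\omega\wedge\db\omega=0$, or $(n,p)=(3,2)$ and $\gamma=0$. Put $\Psi=\partial(\omega^{n-p})$, a form of type $(n-p+1,n-p)$. In both cases
\[
d\Psi=0,\qquad \sigma\wedge\Psi=d\beta\wedge\Psi,\qquad\bar\sigma\wedge\Psi=d\bar\beta\wedge\Psi .
\]
Moreover $\sigma\wedge\Psi=0$, since its holomorphic degree is $n+1$. Also, $\beta^{p-1,0}$ is the only component of $\beta$ that contributes to $\beta\wedge\bar\sigma\wedge\Psi$. Two integrations by parts therefore give
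\[
\int_G\sigma\wedge\bar\sigma\wedge\omega^{n-p}
=\pm\int_G\beta\wedge\bar\sigma\wedge\Psi
=\pm\int_G\beta\wedge d\bar\beta\wedge\Psi
=\pm\int_Gd\beta\wedge\bar\beta\wedge\Psi=0 .
\]
The left side is a non-zero multiple of $\|\sigma\|_{L^2}^2$. So $\sigma=0$ in every case, a contradiction.
\end{proof}

\subsection{Splitting and Integrality}

In this subsection $g:\cX\to S$ and $\omega$ are as in Theorem \ref{thmC}, and $S$ is a connected Zariski open subset of a compact K\"ahler manifold. We suppose that a finite cyclic group acts on $\cX$ over $S$ and preserves $\omega$. Fix a character $\chi$ of this group. Let $u\in H^0(\cX,K_{\cX/S})$ be a $\chi$-eigenform that does not vanish identically on any fibre.

\begin{prop}\label{prop:split}
Suppose that some fibre $G$ is strict and satisfies $H^0(G,K_G)_\chi=\CC\,u|_G$. Then there is an irreducible sub-variation $\LL\subset\VV$ such that $\cF^n\LL$ is the line bundle generated by $[u]$. As a local system, $\LL$ embeds in $\Gr^n_N\VV$.
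\end{prop}

\begin{proof}
The eigenspace $\VV_\chi$ is a sub-variation. Write $\VV_\chi=\bigoplus\LL_a\otimes V_a$ as in Proposition \ref{prop:ss}. By \eqref{eq:N} the subbundle $N^n\VV_\chi$ is flat, so it equals $\bigoplus\LL_a\otimes E_a$ for some subspaces $E_a\subset V_a$. These subspaces need not be graded.

Let $p_a$ be the highest Hodge degree of $\LL_a$. Since $\cF^{n+1}\VV=0$, the degrees occurring in $V_a$ are at most $n-p_a$. Hence $\cF^n\VV_\chi=\bigoplus\cF^{p_a}\LL_a\otimes V_a^{n-p_a}$, and at every point of $S$
\[
\cF^n\VV_\chi\cap N^n\VV_\chi=\bigoplus_a\cF^{p_a}\LL_a\otimes\bigl(V_a^{n-p_a}\cap E_a\bigr).
\]
In particular this intersection has constant rank. The rank is one, as we see on the fibre $G$, and $[u]$ is a nowhere vanishing section. So a single index $a$ contributes, $\cF^{p_a}\LL_a$ has rank one, and $V_a^{n-p_a}\cap E_a=\CC v$ for some $v$. The vector $v$ is homogeneous, so $\LL:=\LL_a\otimes v$ is a sub-variation. It has the required top Hodge bundle and is contained in $N^n\VV$.

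The form $Q$ is non-degenerate on every sub-variation, whereas $Q(N^{n+1},N^n)=0$ for reasons of degree. Thus $\LL\cap N^{n+1}\VV=0$.
\end{proof}

The local system $\VV$ has no evident lattice. We recover one from ordinary cohomology.

\begin{lemma}\label{lem:int}
Suppose in addition that $n\leqslant3$, or $G$ is in class $\cC$, or $\omega|_G$ has rational torsion. Then there is a local system of lattices $\UU$ on $S$ such that $\UU\otimes\CC$ is a direct sum of irreducible variations, one of which is $\LL$.
\end{lemma}

\begin{proof}
It suffices to find a subquotient $\UU'$ of $R^ng_*\QQ$ such that every irreducible constituent of $\UU'\otimes\CC$ underlies a variation, and $\LL$ is one of them. Indeed, the semisimplification of $\UU'$ then inherits a lattice $\UU$ from $R^ng_*\ZZ$. By Proposition \ref{prop:ss}, every constituent of $\Gr_N^n\VV$ underlies a variation.

Suppose $n\leqslant3$. In the spectral sequence of \S\ref{ss:var}, the differentials that meet degree $n$ can only come from degree $0$ or go to degree $2n$. In these two degrees the monodromy permutes the components of the fibre. So a constituent of $R^ng_*\CC$ either occurs in $\Gr^n_N\VV$, or has finite monodromy and is therefore a unitary variation. Take $\UU'=R^ng_*\QQ$.

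Suppose $G$ is in class $\cC$. By the $\partial\db$-lemma, $H|_G=db$ for some $2$-form $b$. Multiplication by $e^b$ conjugates $d_H$ to $d$, so the spectral sequence degenerates and $\Gr^n_N\VV=R^ng_*\CC$. Take the same $\UU'$.

Suppose $\omega|_G$ has rational torsion. Rescaling $H$ does not change the terms of the spectral sequence, so we may assume that $[H|_G]$ is integral. The spectral sequence is then defined over $\QQ$: it is the complexified Atiyah--Hirzebruch spectral sequence of twisted $K$-theory \cite{AS06}. Hence $\Gr^n_N\VV=\UU'\otimes\CC$ for a subquotient $\UU'$ of $R^ng_*\QQ$.
\end{proof}

\begin{rmk}\label{rmk:limit}
Apart from the choice between \S\ref{ss:gt} and \S\ref{ss:end}, hypotheses (I)--(III) are used only in Proposition \ref{prop:strict} and Lemma \ref{lem:int}. We do not know whether the lemma holds in general. Strictness can fail in dimension four. Consider a nilmanifold with a basis of $(1,0)$-forms satisfying
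\[
d\varphi_1=d\varphi_2=0,\qquad d\varphi_3=\varphi_1\wedge\varphi_2,\qquad d\varphi_4=\varphi_1\wedge\bar\varphi_1+\varphi_2\wedge\bar\varphi_2 .
\]
The metric $\omega=\frac i2(\varphi_1\wedge\bar\varphi_1+\varphi_2\wedge\bar\varphi_2+2\varphi_3\wedge\bar\varphi_3+\varphi_4\wedge\bar\varphi_4)$ is pluriclosed. The form $e^{i\omega}\wedge\varphi_1\wedge\varphi_2$ lies in $\cH^0$. By \eqref{eq:conj} it is cohomologous to $-2i\,e^{i\omega}\wedge\partial\omega\wedge\varphi_3$, so its class lies in $N^4$. This limits the method; it is not a counterexample to the conjecture.
\end{rmk}

\section{A Canonical Bundle Formula for Pluriclosed Fibre Spaces}\label{s:cbf}

This section proves Theorem \ref{thmD}, in four steps. The use of a root cover goes back to \cite{Kaw81,FM00}. Tensor powers are used in \cite{OAI26}, as they are here, to handle a non-algebraic base.

By \S\ref{ss:models} we may assume that $\Delta$ has SNC support. Put $n=\dim G$. Choose $m>0$ such that $m\Delta$ is integral and $g_*\cO_X(m(K_{X/W}+\Delta))$ has rank one, and let $\cL$ be the double dual of this sheaf. It is a line bundle. Let $W^\circ\subset W$ be a dense Zariski open subset over which $(X,\Delta)$ is log smooth and the direct image is locally free and commutes with base change. We shall shrink $W^\circ$ when necessary. For $w\in W^\circ$, an element $s\in\cL_w$ is a meromorphic $m$-canonical form on the fibre $G_w$. Set
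\[
\|s\|^{2/m}:=\int_{G_w}|s|^{2/m}.
\]
This is finite by the klt condition.

\paragraph{(A) The family of root covers.}
Let $\tilde W=\PP(\cO_W\oplus\cL)$ be the projective completion of $\cL$; it is in class $\cC$. Consider the meromorphic map
\[
\PP(\cO_X\oplus K_{X/W})\dashrightarrow\tilde W
\]
that sends $\xi\in K_{X/W,x}$ to the element $s\in\cL_{g(x)}$ with $s(x)=\xi^m$. It is equivariant when $\tau\in\CC^*$ acts by $\xi\mapsto\tau\xi$ and $s\mapsto\tau^ms$. Let $\tilde X$ be a functorial resolution of its graph \cite{Wlo09}, and $\tilde g:\tilde X\to\tilde W$ the induced morphism. The action lifts to $\tilde X$, and the group of $m$-th roots of unity acts over $\tilde W$. Since $\tilde X\to X$ is projective, Lemma \ref{lem:proj} gives a pluriclosed metric on $\tilde X$ that is invariant under this finite group.

Let $S$ be the complement of the zero section in $\cL|_{W^\circ}$. After shrinking $W^\circ$, it is Zariski open in a compact K\"ahler manifold. By equivariance we may also assume that $\tilde g$ is smooth over $S$, and that its fibre $\tilde G_s$ over $s\in\cL_w$ is a smooth model of the cover $\{\xi^m=s\}$ of $G_w$. The tautological form $\xi$ gives a relative meromorphic $n$-form $u$ over $S$, with
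\begin{equation}\label{eq:norm}
i^{n^2}\int_{\tilde G_s}u\wedge\bar u=m\,\|s\|^{2/m}.
\end{equation}
Being square integrable on the fibres, $u$ is holomorphic. It is an eigenform for the tautological character $\chi$ of the group of $m$-th roots of unity.

Let $w$ be very general. We claim that $H^0(\tilde G_s,K_{\tilde G_s})_\chi=\CC u$. Any element of this space has the form $\phi u$, where $\phi$ is a meromorphic function on $G_w$ and $|\phi|^2|s|^{2/m}$ is integrable. So the poles of $\phi$ lie in the zero divisor of $s$, viewed as a section of $m(K_{G_w}+\Delta_{G_w})$. For $j\gg0$, both $s^j$ and $\phi s^j$ are then sections of $jm(K_{G_w}+\Delta_{G_w})$. As the Iitaka dimension is zero, $\phi$ is constant.

Each of the three hypotheses of Theorem \ref{thmD} passes to $\tilde G_s$, and so does the rationality of the torsion. So $\tilde G_s$ is strict by Proposition \ref{prop:strict}. Proposition \ref{prop:split} now gives an irreducible variation $\LL$ on $S$ whose top Hodge bundle is generated by $[u]$. Its local system is a subquotient of $R^n\tilde g_*\CC$. Its local monodromy is therefore quasi-unipotent, by the monodromy theorem. (The proof of that theorem by nearby cycles on a normal crossing model, as in \cite{AC75}, applies to any proper holomorphic map.)

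\paragraph{(B) Descent to $W^\circ$.}
The kernel of $\pi_1(S)\to\pi_1(W^\circ)$ is generated by a central element $\gamma$, the loop around the zero section. By equivariance, $\gamma$ acts on $R^n\tilde g_*\CC$ through the automorphism $\tau=e^{2\pi i/m}$ of the fibre, or its inverse. So it acts on the irreducible system $\LL$ by an $m$-th root of unity, and trivially on $\LL^{\otimes m}$.

By Proposition \ref{prop:ss}(1), the Hodge decomposition of $\LL^{\otimes m}$ is constant along the fibres $\CC^*$ of $S\to W^\circ$. Hence $\LL^{\otimes m}$ descends to a variation $\LL'$ on $W^\circ$ with quasi-unipotent local monodromy.

The map $s\mapsto[u|_{\tilde G_s}]^{\otimes m}$ from $S$ to the top Hodge bundle of $\LL'$ is holomorphic. By \eqref{eq:top} and \eqref{eq:norm} it multiplies norms by a constant, so it is linear on each fibre. Up to this constant, it identifies $(\cL|_{W^\circ},\|\cdot\|)$ isometrically with the top Hodge bundle of $\LL'$.

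Suppose that Lemma \ref{lem:int} applies, and let $\UU$ be the local system that it provides. The central element $\gamma$ acts by a scalar on each irreducible summand of $\UU\otimes\CC$. Hence $(\UU^{\otimes m})^\gamma\otimes\CC$ is a direct sum of tensor products of these summands, and one such product is $\LL^{\otimes m}$. This variation descends to $W^\circ$ as before, together with its lattice. By \S\ref{ss:vhs}, $\LL'$ is integral.

\paragraph{(C) Comparison of sections.}
Choose a modification $\mu:W'\to W$, with $W'$ K\"ahler, that dominates any prescribed modification and a flattening of $g$ \cite{Hir75}. Shrinking $W^\circ$ and blowing up further, we may assume that $\mu$ is an isomorphism over $W^\circ$ and that $\Sigma=W'\setminus W^\circ$ is an SNC divisor.

Let $X'$ be a resolution of the main component of $X\times_WW'$ that is an isomorphism over $W^\circ$ and a log resolution of $(X,\Delta)$. Let $g':X'\to W'$ be the induced map, and define $\Delta'$ as in \S\ref{ss:models}. The main component is equidimensional over $W'$. So the preimage under $g'$ of an analytic set of codimension at least two has image of codimension at least two in $X$. By Hartogs' theorem, for $k$ divisible,
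\begin{equation}\label{eq:refl}
g_*\cO_X\bigl(k(K_X+\Delta)\bigr)=\mu_*\Bigl(\bigl(g'_*\cO_{X'}(k(K_{X'}+\Delta'))\bigr)^{**}\Bigr).
\end{equation}

Let $\cL'$ be the double dual of $g'_*\cO_{X'}(m(K_{X'/W'}+\Delta'))$; it extends $\cL|_{W^\circ}$. Evaluation gives
\[
m(K_{X'/W'}+\Delta')=g'^*\cL'+R,
\]
where $R$ is a divisor that is effective outside the preimage of a set of codimension two. For a prime divisor $\Gamma\subset W'$, let $\nu_\Gamma\geqslant0$ be the largest number such that $\frac1mR-\nu_\Gamma g'^*\Gamma$ is effective over the general point of $\Gamma$. It is rational, and it is zero unless $\Gamma\subset\Sigma$. Put
\[
J:=\tfrac1m\cL'+\sum_\Gamma\nu_\Gamma\Gamma .
\]
Let $s$ be a local frame of $\cL'$ near a general point of $\Gamma$. The local sections of $g'_*\cO_{X'}(k(K_{X'/W'}+\Delta'))$ are the products $\phi\,s^{k/m}$, where $\phi$ is meromorphic on the base and $g'^*\operatorname{div}\phi+\frac kmR\geqslant0$. Along $\Gamma$ this condition means $\operatorname{ord}_\Gamma\phi\geqslant-k\nu_\Gamma$. So \eqref{eq:refl} becomes
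\begin{equation}\label{eq:J}
g_*\cO_X\bigl(k(K_X+\Delta)\bigr)\simeq\mu_*\cO_{W'}\bigl(k(K_{W'}+J)\bigr),
\end{equation}
compatibly with products. This step does not use the metric on $X$.

\paragraph{(D) The boundary.}
Let $M$ be the $\QQ$-line bundle on $W'$ such that $mM$ is the Hodge line of $\LL'$. We compare $M$ with $J$ near a general point of a component $\Gamma=\{t=0\}$ of $\Sigma$.

Let $\lambda_\Gamma\in\QQ$ be the log canonical threshold of $g'^*\Gamma$ with respect to the sub-pair $(X',\Delta'-\frac1mR)$, over the general point of $\Gamma$. Over this point the divisor $\Delta'-\frac1mR+\nu_\Gamma g'^*\Gamma$ is at most $\Delta'$, and it agrees with $\Delta'$ along some component of $g'^*\Gamma$. Since $(X',\Delta')$ is klt and $\Delta'\geqslant0$, we get
\begin{equation}\label{eq:lambda}
\nu_\Gamma<\lambda_\Gamma\leqslant\nu_\Gamma+1 .
\end{equation}
Let $s$ and $\eta$ be local frames of $\cL'$ and $K_{W'}$. The $m$-canonical form $s\otimes g'^*\eta^m$ has divisor $R-m\Delta'$. By Fubini's theorem and the properness of $g'$,
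\begin{equation}\label{eq:fub}
|t|^{-2c}\,\|s\|^{2/m}\ \text{is locally integrable}\iff c<\lambda_\Gamma .
\end{equation}

Take $k$ divisible and let $e$ be a local frame of $kM$. By Step (B), $s^{k/m}=\psi e$ off $\Gamma$, where $\psi$ is holomorphic without zeros, and $\|s\|^{2/m}=|\psi|^{2/k}\|e\|^{2/k}$ up to a constant. By \eqref{eq:log}, and \eqref{eq:fub} with $c=0$, the plurisubharmonic function $|\psi|^{2/k}$ is locally integrable. The mean value inequality bounds it by a power of $|t|^{-1}$. So $\psi$ is meromorphic, say of order $l$ along $\Gamma$. Now \eqref{eq:log} and \eqref{eq:fub} give $\lambda_\Gamma=1+l/k$.

Hence the identification over $W^\circ$ extends to an isomorphism $\frac1m\cL'\simeq M+\sum_{\Gamma\subset\Sigma}(1-\lambda_\Gamma)\Gamma$ of $\QQ$-line bundles. This holds first in codimension one, and then everywhere by Hartogs' theorem. Therefore
\[
J=M+B,\qquad B:=\sum_{\Gamma\subset\Sigma}(1-\lambda_\Gamma+\nu_\Gamma)\,\Gamma .
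\]
By \eqref{eq:lambda} the coefficients of $B$ lie in $[0,1)$, so $(W',B)$ is klt. Together with \eqref{eq:J} and Step (B), this proves Theorem \ref{thmD}.\qed

\section{Pluriclosed Version of $C_{n,m}^{\log}$}\label{s:main}

\subsection{Reduction to a K\"ahler Fibre Space}\label{ss:red}

We keep the notation of the Main Theorem and put $r=\kappa(F,K_F+\Delta_F)$. We may assume that $\kappa(Y)\geqslant0$. By \S\ref{ss:models} we are free to blow up $X$, so we may also assume that $Y$ is K\"ahler.

For $m$ sufficiently divisible, the map $X\dashrightarrow\PP\bigl(f_*\cO_X(m(K_X+\Delta))\bigr)$ induces the Iitaka fibration on a very general fibre of $f$. This requires no K\"ahler hypothesis on $X$ \cite[\S\S5--6]{Uen75}. The image is projective over $Y$, hence in class $\cC$. After modifications we obtain a factorization of $f$ into fibre spaces
\[
X\xrightarrow{\ g\ }W\longrightarrow Y,\qquad\dim W-\dim Y=r .
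\]
A very general fibre of $g$ is bimeromorphic to $G$ and has log Kodaira dimension zero.

Apply Theorem \ref{thmD} to $g$, and write $W$ again for $W'$. We get a fibre space $h:W\to Y$ of relative dimension $r$ with $W$ K\"ahler, a klt pair $(W,B)$ and a $\QQ$-line bundle $M$. For $c\in\QQ$ set
\[
L_c:=K_W+B+cM .
\]
By Theorem \ref{thmD}(a), $f_*\cO_X(k(K_X+\Delta))\simeq h_*\cO_W(kL_1)$ for $k$ divisible. Comparing global sections and ranks, we find that
\[
\kappa(X,K_X+\Delta)=\kappa(W,L_1),\qquad L_1\text{ is big on a very general fibre of }h .
\]
It remains to prove that $\kappa(W,L_1)\geqslant r+\kappa(Y)$.

\subsection{Bases of General Type and Finite Generation}\label{ss:gt}

\begin{proof}[Proof of the Main Theorem for $Y$ of general type]
Here $Y$ and $W$ are K\"ahler and Moishezon, hence projective, and $M$ is nef. Let $A_W$ and $A_Y$ be ample on $W$ and $Y$. For rational $\varepsilon>0$, the class $B+M+\varepsilon A_W$ is $\QQ$-linearly equivalent to a klt boundary with SNC support. By Lemma \ref{lem:wang}, $L_1-h^*K_Y+\varepsilon A_W+\varepsilon h^*A_Y$ is $\QQ$-effective. So $L:=L_1-h^*K_Y$ is pseudoeffective.

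Since $L$ is big over $Y$ and $K_Y$ is big, $\delta L+h^*K_Y$ is big for small $\delta>0$. Hence $L_1=(1-\delta)L+(\delta L+h^*K_Y)$ is big, and $\kappa(W,L_1)=r+\dim Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
It suffices to prove that a Veronese subring is finitely generated. Apply \S\ref{ss:red} with $Y$ a point. Then $W$ is projective, $M$ is nef and $L_1$ is big. Write $L_1\sim_\QQ A+E$ with $A$ ample and $E$ effective. For small rational $\varepsilon>0$,
\[
(1+\varepsilon)L_1\sim_\QQ K_W+(B+\varepsilon E)+(M+\varepsilon A).
\]
Here $(W,B+\varepsilon E)$ is klt and $M+\varepsilon A$ is ample. So the right side is $\QQ$-linearly equivalent to the log canonical divisor of a projective klt pair, and its ring is finitely generated by \cite{BCHM10}.

Finally, suppose that $\dim X\leqslant5$ and $\dim G>3$. Then the base $W$ of the Iitaka fibration is a point or a curve. In the first case there is nothing to prove. In the second, \eqref{eq:J} identifies a Veronese subring with the section ring of an ample line bundle on $W$.
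\end{proof}

\subsection{End of the Proof of the Main Theorem}\label{ss:end}

In all the remaining cases the variation of Theorem \ref{thmD} is integral. We conclude by the cancellation argument of \cite[\S1.2]{OAI26}.

By Theorem \ref{thm:adj} and the last sentence of Theorem \ref{thmD}, we may assume that $M\sim_\QQ p^*P$. Here $p:W\to S$ is a fibre space, $S$ is projective, $P$ is nef and $K_S+aP$ is big. As $P$ is nef, we may take $a>1$. If $S$ is a point, then $L_1\sim_\QQ K_W+B$ and Theorem \ref{thm:big} finishes the proof. Otherwise, fix an ample line bundle $A$ on $S$ and a rational $\lambda>0$ such that $K_S+aP-2\lambda A$ is $\QQ$-effective.

Choose a fibre of $h$ on which the number of sections of every integral multiple of every $L_c$ takes its generic value. Bigness is an open condition on this fibre. So there is a rational $c\in(0,1)$ such that $L_c$ is big on a very general fibre of $h$. Put
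\[
\tau=\frac{1-c}{a-c}\in(0,1),\qquad\eta=\frac{\tau\lambda}{1-\tau}.
\]
The $\QQ$-line bundle $cP+\eta A$ is ample. By Bertini's theorem, $B+cM+\eta p^*A$ is $\QQ$-linearly equivalent to a klt boundary with SNC support. Theorem \ref{thm:big} gives
\begin{equation}\label{eq:one}
\kappa(W,L_c+\eta p^*A)\geqslant r+\kappa(Y)\geqslant0 .
\end{equation}
In particular $K_W+B$ has non-negative Iitaka dimension on a very general fibre of $p$. By Lemma \ref{lem:wang} and the choice of $\lambda$,
\[
L_a-\lambda p^*A\sim_\QQ(K_{W/S}+B+\lambda p^*A)+p^*(K_S+aP-2\lambda A)
\]
is $\QQ$-effective. Finally,
\[
L_1=(1-\tau)(L_c+\eta p^*A)+\tau(L_a-\lambda p^*A).
\]
With \eqref{eq:one}, this gives $\kappa(W,L_1)\geqslant r+\kappa(Y)$, and the Main Theorem is proved.\qed

\end{document}
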